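\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\F}{\mathbb{F}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cA}{\mathcal{A}}\newcommand{\bn}{\mathbf{n}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\spin}{spin}\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\QS}{QS}\DeclareMathOperator{\disc}{disc}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\newcommand{\head}[1]{\vskip .2cm\noindent{\bf #1}}
\newcommand{\pf}{\vskip .2cm\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\Large\bf Near Square-Root Cancellation\\[.2em] for Spins of Prime Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
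\centerline{\footnotesize\bf Abstract}
{\footnotesize
\begin{center}
\begin{minipage}[c]{11.4cm}
Let $q$ be odd and let $\sigma$ be an automorphism of $\F_q(t)$ which multiplies $t$ by a constant. The spin of a prime polynomial $P$ is the quadratic residue symbol of $P^\sigma$ modulo $P$. We prove that the sum of the spins of the primes of degree $n$ is $O(q^{(1/2+\varepsilon)n})$ as soon as the order of $\sigma$ exceeds a bound depending only on $\varepsilon$. Several spins are jointly equidistributed with the same error term.
\end{minipage}
\end{center}}

\section{Introduction}

The spin of a prime of a Galois field is the quadratic residue symbol formed by this prime and one of its conjugates. Spins occur in the study of Selmer groups of elliptic curves and of $16$-ranks of class groups. They are not multiplicative, so the Riemann hypothesis does not control their sums. Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR} introduced them for a class of cyclic number fields of degree $m\geq 3$ and bounded the sum over the primes of norm at most $x$ by $x^{1-\nu+\varepsilon}$. Here $\nu=1/10656$ for $m=3$. For larger $m$ the bound rests on a conjecture about short character sums, and $\nu$ tends to zero as $m$ grows. Under a conjecture of the same kind, Koymans and Milovic \cite{KM} obtained a small power saving for products of spins, answering the question of \cite{FIMR} on joint distribution. Random signs would give the exponent $1/2$. We know of no earlier case, with an automorphism of order at least three, in which an exponent close to $1/2$ has been reached.

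We reach it, unconditionally, for the cyclic extensions $\F_q(t)/\F_q(t^m)$, $m\mid q-1$, of large degree. With $x=q^n$ and $n\geq m$, the sum of the spins of the primes of degree $n$ is at most
$$x^{\frac12+O(1/\log m)}\ ,$$
with an absolute implied constant. The same holds for products of spins, so that the question of joint distribution is answered for these fields with an almost square-root error. The restriction to large $m$ is a real limitation of our result: for a fixed field the exponent obtained is close to $1/2$ but not equal to it. We prove nothing about number fields.

We use no sieve. The sum is a trace of Frobenius on the twisted cohomology of a configuration space, and the task is to show that this cohomology vanishes far above the middle degree. When the automorphism is replaced by one of infinite order, the cohomology is computed by a signed shuffle algebra spanned by the regions of a real hyperplane arrangement. The main step is a block triangular form of the product in this algebra. After a change of basis, which is not invertible at the prime $2$, its leading part reduces modulo $2$ to a quasi-shuffle product, and this in turn degenerates to a polynomial ring. The algebra and the resulting vanishing are treated in section \ref{prelim}. Section \ref{main} contains the precise statements and the passage to automorphisms of finite order.

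\section{Notation, conventions and preliminary estimates}
\label{prelim}

Logarithms are natural. Throughout, $S=\{s_1<\dots<s_k\}$ is a non-empty set of positive integers and $B:=2^{2k+1}$.

Graded algebras with unit are connected and have finite-dimensional homogeneous components. For such an algebra $A$ over a field $K$ we write $\Tor_{j,n}(A)$ for the part of degree $n$ of $\Tor^A_j(K,K)$. The bar complex shows that $\dim\Tor_{j,n}$ cannot decrease when $A$ is replaced by the associated graded algebra of a filtration which is finite in each degree. For $K=\Q$, it also cannot decrease when $A$ is replaced by the reduction modulo $2$ of a graded $\Z$-form.

For a nowhere vanishing function $\Phi$ on a space $X$, let $\cL_\Phi$ be the rank one local system spanned by the branches of $\sqrt\Phi$. Its coefficients are $\Q$ in topology and $\Q_2$ in \'etale cohomology. It does not change when $\Phi$ is multiplied by a square. If $X$ has a finite filtration by closed subsets, then $\dim H^i_c(X,\cL_\Phi)$ is at most the sum of the same dimensions for the successive differences, which we call strata.

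\head{Spins.} Let $q$ be odd and let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. A prime is a monic irreducible polynomial in $\F_q[t]$. For a monic $f$ with roots $x_1,\dots,x_n$ and for $\alpha\in\F_q^*$, the conjugate $f_\alpha(t):=\alpha^nf(t/\alpha)$ is monic. The spin of $f$ is the Jacobi symbol
\be\label{defspin}\spin(\alpha,f):=\Bigl(\frac{f_\alpha}{f}\Bigr)=\chi\Bigl(\prod_{i,j}(x_i-\alpha x_j)\Bigr)\ .\ee
Exchanging $i$ and $j$ gives the reciprocity relation
\be\label{recip}\spin(\alpha^{-1},f)=\chi(-\alpha)^n\spin(\alpha,f)\ .\ee

\head{Quasi-shuffles.} Let $N$ be an associative algebra without unit over $\F_2$, graded in positive degrees with finite-dimensional components. Denote its product by $\diamond$. The quasi-shuffle algebra $\QS(N)$ is the space $\bigoplus_{p\geq0}N^{\otimes p}$ of words with letters in $N$, with the empty word as the unit and with the product
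\be\label{qs}(a,v)*(b,w)=\bigl(a,\,v*(b,w)\bigr)+\bigl(b,\,(a,v)*w\bigr)+\bigl(a\diamond b,\,v*w\bigr)\ .\ee
Here $a,b$ are letters and $v,w$ are words. Deconcatenation of words makes it a Hopf algebra \cite{NR,Ho}.

\head{Lemma 1.} Let $N$ be free. Then there is a graded space $W$, with $W_0=0$ and $\dim W_d\leq\dim\QS(N)_d$, such that $\dim\Tor_{j,n}(\QS(N))\leq\dim(\Lambda^jW)_n$ for all $j$ and $n$.

\pf The algebra $\F_2\oplus N$ is the enveloping algebra of a free Lie algebra $\g$. The Poincar\'e--Birkhoff--Witt filtration of $N$ has the associated graded algebra $N':=\Sym^{>0}(\g)$. The induced filtration of the tensor powers of $N$ is compatible with (\ref{qs}), and its associated graded algebra is $\QS(N')$. This is a commutative Hopf algebra.

For $M\geq1$ consider the map
$$\QS(N')\to\Sym(\g)^{\otimes M}\ ,\qquad(a_1,\dots,a_p)\mapsto\sum_{1\leq i_1<\dots<i_p\leq M}a_1^{(i_1)}\cdots a_p^{(i_p)}\ ,$$
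where $a^{(i)}$ is $a$ placed in the factor number $i$. It is a homomorphism by (\ref{qs}), and it is injective in degrees at most $M$. Its target is a polynomial ring. As $M$ is arbitrary, $\QS(N')$ has no non-zero homogeneous nilpotent elements.

Borel's theorem \cite[Theorem 7.11]{MM} states that a connected graded commutative Hopf algebra of finite type over $\F_2$ is, as an algebra, a tensor product of algebras $\F_2[x]$ and $\F_2[x]/(x^{2^h})$ with $x$ homogeneous. Factors of the second kind are excluded, so $\QS(N')\cong\Sym(W)$ for a graded space $W$. Finally, $\Tor_j$ of $\Sym(W)$ is $\Lambda^jW$.\hfill$\Box$

\vskip .2cm
\noindent{\tt Note.} When $N$ has one generator, $\QS(N)$ is the ring of quasi-symmetric functions modulo $2$. That ring is known to be polynomial even over $\Z$ \cite{Ha}.

\head{The algebra of regions.} A {\it configuration} is a finite subset of $\C$ whose points are coloured $1$ or $2$. Its type is the pair $\bn=(n_1,n_2)$ of the numbers of points of each colour, and $|\bn|:=n_1+n_2$. For two points $i,j$ we put $\delta_{ij}=1$ if both have colour $2$, and $\delta_{ij}=0$ otherwise. Let $Y_\bn$ be the space of configurations of type $\bn$ in which no difference of two points lies in $S$.

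A {\it region} is a connected component of the set of configurations in some $Y_\bn$ which are contained in $\R$. For such a configuration $T=\{t_1<\dots<t_n\}$ put
$$\nu_{ij}:=\#\{s\in S:\ |t_i-t_j|<s\}\ ,\qquad i\neq j\ .$$
A region is determined by the sequence of colours and the numbers $\nu_{ij}$, since these data define a convex set. For each $s$, the pairs at distance less than $s$ are determined by the non-decreasing sequence $i\mapsto\#\{j:t_j<t_i+s\}$. There are at most $\binom{2n}{n}\leq4^n$ such sequences. Hence
\be\label{count}\#\{\text{regions with $n$ points}\}\leq 2^n4^{kn}=B^n\ .\ee

Let $\cA$ be the $\Q$-vector space with the regions as a basis, graded by the number of points. We view its elements as locally constant functions of a real configuration and multiply them by
\be\label{prod}(F*G)(T)=\sum_{T=I\sqcup J}F(I)\,G(J)\prod_{\substack{i\in I,\ j\in J\\ t_i>t_j}}(-1)^{k+1+\delta_{ij}+\nu_{ij}}\ .\ee
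This product is associative because the sign is a product over pairs of points.

\head{Atoms.} Let $\Gamma(T)$ be the graph with the vertex set $T$ in which $i$ and $j$ are joined by $\nu_{ij}$ edges. A gap between two consecutive points of $T$ is called {\it empty} if no edge crosses it and {\it simple} if exactly one edge does. Since $\nu_{ij}$ does not increase with the distance, the edge crossing a simple gap joins the two ends of that gap. An {\it atom} is a non-empty region which has no empty gaps and no simple gaps. For example, a single point is an atom.

Cutting a non-empty region at all its empty and simple gaps, we obtain an expression
\be\label{expr}u_1\,\se_{i_1}\,u_2\,\se_{i_2}\cdots\se_{i_{p-1}}\,u_p\ ,\ee
where $\se_0$ marks an empty gap and $\se_1$ a simple one. The pieces $u_1,\dots,u_p$ are atoms, because an edge which leaves a piece crosses no gap inside it. Conversely, each expression (\ref{expr}) comes from exactly one region. Indeed, it determines all the $\nu_{ij}$. To realize it, place representatives of the atoms in order, with gaps greater than $s_k$ for $\se_0$ and slightly less than $s_k$ for $\se_1$. Therefore
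\be\label{tens}\cA_{>0}=\bigoplus_{p\geq1}U\otimes(E\otimes U)^{\otimes(p-1)}\ ,\ee
where $U$ is spanned by the atoms and $E:=\Q\se_0\oplus\Q\se_1$.

\head{Lemma 2.} Let $n\geq2$. If $\Tor_{j,n'}(\cA)\neq0$ for some $n'\leq n$, then
\be\label{torbound}j\leq(B+2\log B)\,\frac{n}{\log n}\ .\ee

\pf Let $b(T)$ be the first Betti number of $\Gamma(T)$. If $T=I\sqcup J$, then $b(T)\geq b(I)+b(J)$. Equality holds if and only if no edge between $I$ and $J$ lies on a cycle. Thus the spans of the regions with $b\geq d$ form a decreasing algebra filtration of $\cA$. The associated graded algebra $\bar\cA$ has the same basis, and its product consists of those terms of (\ref{prod}) for which equality holds.

Call a gap of $T$ {\it mixed} if one of its ends is in $I$ and the other in $J$. We claim that equality holds if and only if every mixed gap is empty or simple. Suppose that a mixed gap with ends $t_i<t_j$ is crossed by at least two edges. Then $\nu_{ij}\geq1$. If $\nu_{ij}\geq2$, two parallel edges form a cycle. Otherwise the gap is crossed by an edge with an endpoint $l\notin\{i,j\}$. The points $i,j,l$ then lie in an interval of length less than $s_k$, so they form a triangle. In both cases an edge between $I$ and $J$ lies on a cycle. Conversely, any edge between $I$ and $J$ crosses a mixed gap. If it is the only edge crossing this gap, it lies on no cycle. The claim follows.

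When all mixed gaps are empty or simple, no edge joins two points of $I$ separated by a point of $J$, and vice versa. So the product in $\bar\cA$ of two non-empty regions $C$ (in the role of $I$) and $C'$ (in the role of $J$) is computed as follows. Cut $C$ and $C'$ at some of their empty gaps. Interleave the pieces alternately, keeping the order within $C$ and within $C'$. Put $\se_0$ or $\se_1$ at each junction, and sum over all choices. The factors $(-1)^{k+1+\delta_{ij}}$ in (\ref{prod}) give a sign which depends only on the atoms and their interleaving. The factors $(-1)^{\nu_{ij}}$ give $-1$ for each simple junction with a piece of $C'$ on its left. Consequently a junction carries
\be\label{junction}\begin{array}{ll}\se_0+\se_1&\text{if the piece on its left comes from }C\ ,\\[.3em]
\se_0-\se_1&\text{if the piece on its left comes from }C'\ .\end{array}\ee

This rule is multilinear with respect to (\ref{tens}). A gap which is not cut is left unchanged. To a gap which is cut one applies the linear form $\lambda$ on $E$ given by $\lambda(\se_0)=1$, $\lambda(\se_1)=0$. Now take the following basis of $E$:
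$$\mathsf c:=\se_0+\se_1\ ,\qquad\mathsf d:=-2\,\se_1\ .$$
We have $\lambda(\mathsf c)=1$ and $\lambda(\mathsf d)=0$, and the two vectors in (\ref{junction}) are $\mathsf c$ and $\mathsf c+\mathsf d$. Call a string $u_1\mathsf du_2\mathsf d\cdots\mathsf du_r$ of atoms a {\it letter}, and read $\mathsf c$ as a comma. Then the words in these letters form a basis of $\bar\cA$, and words can be cut only at commas. To multiply $(a_1,\dots,a_p)$ by $(b_1,\dots,b_r)$, one takes each shuffle of the two words. In it one chooses any set of adjacent pairs of the form $b_j,a_i$ (such pairs are disjoint) and replaces each chosen pair by the letter $b_j\mathsf da_i$. Every resulting term has the coefficient $\pm1$.

The words therefore span a $\Z$-form of $\bar\cA$. Modulo $2$ its product is (\ref{qs}), with $a\diamond b:=b\,\mathsf d\,a$. The span $N$ of the letters is, for this product, the free algebra on the atoms. So
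$$\dim\Tor_{j,n'}(\cA)\leq\dim\Tor_{j,n'}(\bar\cA)\leq\dim\Tor_{j,n'}(\QS(N))\leq\dim(\Lambda^jW)_{n'}\ ,$$
where $\dim W_d\leq B^d$ by Lemma 1 and (\ref{count}). If $(\Lambda^jW)_{n'}\neq0$, there are $j$ distinct homogeneous basis vectors of $W$ of total degree $n'$. For any integer $D\geq0$, at most $B^{D+1}$ of them have degree $\leq D$, and at most $n/(D+1)$ have degree $>D$. With $D=\lfloor\log n/(2\log B)\rfloor$ we get $j\leq B\sqrt n+2n\log B/\log n$. This implies (\ref{torbound}), as $\log n\leq\sqrt n$.\hfill$\Box$

\head{Configurations in the plane.} On $Y_\bn$ consider the function
$$\Psi:=\prod_{i<j}\Bigl((z_j-z_i)^{2\delta_{ij}}\prod_{s\in S}\bigl((z_j-z_i)^2-s^2\bigr)\Bigr)\ ,$$
where $z_1,\dots,z_n$ are the points of the configuration, in any order. The next lemma adapts to $Y_\bn$ the identification of the Fox--Neuwirth cell complex with the bar complex of a quantum shuffle algebra, due to Ellenberg, Tran and Westerland \cite{ETW}.

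\head{Lemma 3.} We have $\ \sum_{|\bn|=n}\dim H_c^{n+j}(Y_\bn,\cL_\Psi)=\dim\Tor_{j,n}(\cA)$.

\pf For non-empty regions $C_1,\dots,C_p$, let $[C_1|\dots|C_p]$ be the set of configurations lying on $p$ horizontal lines, at heights $y_1<\dots<y_p$, such that the real parts of the points on the line number $a$ form a configuration in $C_a$. This is an open cell of dimension $n+p$, where $n$ is the total number of points. The configurations occupying at most $p$ lines form a closed set. Hence the Borel--Moore homology with coefficients in $\cL_\Psi$, which is dual to $H_c^*$, is computed by a complex with one generator for each cell.

Number the points line by line from the bottom, and from left to right on each line. Orient the cell by the coordinates $y_1,\dots,y_p$ followed by the real parts in this order. For $i<j$ the difference $z_j-z_i$ lies in the closed upper half-plane. Put
$$\gamma(u):=\prod_{s\in S}\sqrt{u-s}\,\sqrt{u+s}\ ,\qquad\operatorname{Im}u\geq0\ ,\quad u\notin\pm S\ ,$$
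where the square roots have arguments in $[0,\pi/2]$. We trivialize $\cL_\Psi$ on the cell by the branch $\prod_{i<j}(z_j-z_i)^{\delta_{ij}}\gamma(z_j-z_i)$ of $\sqrt\Psi$. For real $u>0$ outside $S$,
\be\label{gam}\gamma(-u)=(-1)^{\#\{s\in S:\ s<u\}}\,\gamma(u)\ .\ee

The boundary of a cell arises when two adjacent lines, say $a$ and $a+1$, merge. Let $I$ and $J$ be their sets of points. The numbering of the new cell differs from the old one by the inversions $i\in I$, $j\in J$, $t_i>t_j$, where $t$ denotes the real part. Each inversion contributes $-1$ to the comparison of the orientations. By (\ref{gam}), it contributes $(-1)^{\delta_{ij}+k-\nu_{ij}}$ to the comparison of the branches. Together these give the sign in (\ref{prod}). The face $y_a=y_{a+1}$ contributes $(-1)^a$, up to an overall sign. So the boundary of $[C_1|\dots|C_p]$ is
$$\pm\sum_{a=1}^{p-1}(-1)^a\,[C_1|\dots|C_a*C_{a+1}|\dots|C_p]\ ,$$
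and the complex is the reduced bar complex of $\cA$.\hfill$\Box$

\section{Sums of spins over primes}
\label{main}

Let $\omega\in\F_q^*$ have order $m>s_k$, and put $\spin_S(f):=\prod_{s\in S}\spin(\omega^s,f)$. We first express the sum of $\spin_S$ over the primes through complete character sums.

Let $X_\bn(\omega)$ be the variety of pairs $(f_1,f_2)$ of monic polynomials of degrees $n_1,n_2$ such that the roots $x_i$ of $f_1f_2$ satisfy
\be\label{arr}x_i\neq0\ ,\qquad x_i\neq x_j\ ,\qquad x_i\neq\omega^sx_j\qquad(i\neq j,\ s\in S)\ .\ee
It carries the invertible function
$$\Phi:=\disc(f_2)\prod_{s\in S}\ \prod_{i,j}(x_i-\omega^sx_j)\ .$$
These definitions make sense over any base on which $2$, $\omega$ and the $\omega^s-1$, $s\in S$, are invertible. Over $\C$ we regard a point of $X_\bn(\omega)$ as a configuration, the roots of $f_c$ having colour $c$.

For a squarefree monic $f$ of degree $n\geq1$, the sum $\sum_{f=f_1f_2}\mu(f_2)\deg f_1$ equals $n$ if $f$ is prime and $0$ otherwise. Pellet's formula reads $\mu(f_2)=(-1)^{n_2}\chi(\disc f_2)$. By (\ref{defspin}), $\spin_S(f)$ vanishes for the squarefree $f$ which violate (\ref{arr}). Therefore
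\be\label{primes}\sum_{\deg P=n}\spin_S(P)=\sum_{|\bn|=n}(-1)^{n_2}\,\frac{n_1}{n}\sum_{X_\bn(\omega)(\F_q)}\chi(\Phi)\ .\ee

The vanishing proved in section \ref{prelim} applies to $X_\bn(\omega)$ only as long as there are too few points to detect the relation $\omega^m=1$. We extend it to any number of points by a subadditivity argument. Deducing a vanishing line from vanishing in a finite range is an idea of Ellenberg and Shusterman \cite{ES} and of Ma \cite[Theorem 1.2]{Ma}, who treat braid group homology. Inequality (\ref{subadd}) below is a geometric version of Ma's argument for our spaces. This step is the source of the term $1/\log m$. We do not know whether that term can be removed from the exponent.

\head{Theorem.} Let $q$ be odd, let $\omega\in\F_q^*$ have order $m$, and let $S$ be a set of $k$ positive integers. Let $L\geq2$ be an integer with $L\cdot\max S<m$. Then for all $n\geq2$
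\be\label{thm}\Bigl|\sum_{\deg P=n}\spin_S(P)\Bigr|\leq16^{(k+1)n}\,q^{(\frac12+\theta)n}\ ,\qquad\theta=\frac{4^{k+1}}{\log\min(n,L)}\ .\ee

\vskip .2cm
For example, let $\omega$ be a primitive root and $n\geq q\geq5$. With $S=\{1\}$ and $L=q-2$ we obtain $|\sum_{\deg P=n}\spin(\omega,P)|\leq(c\sqrt q\,)^n$, where $c$ is an absolute constant.

\pf Put $\zeta:=\exp(2\pi i/m)$ and
$$J(n):=\max\{\,i-|\bn|:\ |\bn|\leq n,\ H^i_c(X_\bn(\zeta)(\C),\cL_\Phi)\neq0\,\}\ .$$
This function is non-decreasing, and $J(0)=0$.

\vskip .2cm
\noindent{\it Step 1: variation of $\omega$.} Fix $\bn$ and let $n=|\bn|$. Let $Z$ be a connected regular noetherian scheme with a function $\omega$, such that $2$, $\omega$ and the $\omega^s-1$, $s\in S$, are invertible. Assume that for $1\leq d\leq ns_k$ the function $\omega^d-1$ is either zero or invertible. We claim that $\dim H^i_c(X_\bn(\omega),\cL_\Phi)$ is the same on all geometric fibres over $Z$.

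The variety $X_\bn(\omega)$ is the quotient of the complement $\tilde X$ of the hyperplane arrangement (\ref{arr}) by a free action of the product of two symmetric groups. Each row of the coefficient matrix of this arrangement has at most two non-zero entries. Expand a minor along the rows and columns with at most one non-zero entry. What remains splits into blocks corresponding to cycles, and each block has determinant $\pm\omega^a(\omega^d-1)$ with $0\leq d\leq ns_k$. So every minor is zero or invertible. It follows that all intersections of the hyperplanes in $\mathbb P^n_Z$, including the hyperplane at infinity, are smooth over $Z$. Blow them up in the order of increasing dimension, as in \cite{DP}. This gives a smooth proper $Z$-scheme in which the complement of $\tilde X$ is a relative normal crossings divisor.

In this situation the direct images with compact support of a tamely ramified lisse sheaf are lisse on $Z$ and commute with base change \cite[Th.\ finitude, Appendice]{SGA}, \cite[4.7.1]{Ka}. The sheaf $\cL_\Phi$ is tame because $2$ is invertible. Taking invariants of the finite group proves the claim.

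We use the claim twice, together with the comparison of \'etale and singular cohomology. First take $Z=\operatorname{Spec}\Z[\zeta,1/2m]$. For every $\bn$, the geometric Betti numbers of $\cL_\Phi$ on the variety $X_\bn(\omega)$ over $\F_q$ are then those on $X_\bn(\zeta)(\C)$. Next take for $Z$ the complement in $\C^*$ of the roots of unity of order at most $Ls_k$. It contains both $\zeta$ and $\mathrm e=\exp(1)$. So for $|\bn|\leq L$ the spaces $X_\bn(\zeta)$ and $X_\bn(\mathrm e)$ have the same twisted Betti numbers. In Steps 2--4 we work over $\C$.

\vskip .2cm
\noindent{\it Step 2: few points.} Stratify $X_\bn(\mathrm e)$ by the number $h$ of points on the positive real axis, and write $x_i=\exp z_i$ with $0\leq\operatorname{Im}z_i<2\pi$. The equation $x_i=\mathrm e^sx_j$ means $z_i-z_j=s$. So a stratum is a disjoint union of products $C\times Y'_{\bn'}$. Here $C$ is a region with $h$ points, $|\bn'|=|\bn|-h$, and $Y'_{\bn'}\subset Y_{\bn'}$ consists of the configurations in the strip $\Sigma=\{0<\operatorname{Im}z<2\pi\}$.

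On such a product divide $\Phi$ by the function $\Psi$ of the points in the strip. The quotient extends to a nowhere vanishing continuous function on $C\times\Sym^{n'_1}\Sigma\times\Sym^{n'_2}\Sigma$, because $(\exp u-1)/u\neq0$ for $|\operatorname{Im}u|<2\pi$. This space is contractible, so the quotient is a square and $\cL_\Phi\cong\cL_\Psi$ on $C\times Y'_{\bn'}$. Stretching the imaginary parts gives a homeomorphism $Y'_{\bn'}\to Y_{\bn'}$. It is homotopic to the inclusion, so it preserves $\cL_\Psi$. The factor $C\cong\R^h$ shifts the degree by $h$. Lemmas 2 and 3, with Step 1, now give
\be\label{few}J(n)\leq(B+2\log B)\,\frac n{\log n}\qquad\text{for }\ 2\leq n\leq L\ .\ee

\vskip .2cm
\noindent{\it Step 3: subadditivity.} We show that
\be\label{subadd}J(a+b+1)\leq J(a)+J(b)+1\qquad\text{for all }\ a,b\geq0\ .\ee
It is enough to consider $X_\bn(\zeta)$ with $a<|\bn|\leq a+b+1$. List the moduli $|x_i|$ in non-decreasing order, with multiplicities, and let $r$ be the one in position $a+1$. It is a continuous function of the configuration. The configurations with at least $h$ points on the circle $|x|=r$ form a closed set, and we stratify by $h$. Each stratum is a disjoint union of open pieces, indexed by the types $\bn',\bn'',\bn'''$ of the parts inside, on and outside the circle. We have $|\bn'|\leq a$, $|\bn''|=h$ and $|\bn'''|\leq b$.

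Since $|\zeta|=1$, the conditions (\ref{arr}) do not couple points of different moduli. Dividing all points by $r$, we identify a piece with
$$\R_{>0}\times X'\times X''\times X'''\ ,$$
where $X'\subset X_{\bn'}(\zeta)$, $X''\subset X_{\bn''}(\zeta)$ and $X'''\subset X_{\bn'''}(\zeta)$ consist of the configurations inside, on and outside the unit circle. Two points $x,y$ from different parts, with $|y|<|x|$, contribute to $\Phi$ the factors
$$(x-\zeta^sy)(y-\zeta^sx)=-\zeta^sx^2\,(1-\zeta^sy/x)(1-\zeta^{-s}y/x)\ ,\qquad s\in S\ ,$$
and, if both have colour $2$, the factor $(x-y)^2$. The function $1-w$ has a principal square root for $|w|<1$. Hence the product of these factors over all such pairs is the square of a continuous function on the piece. The rescaling changes $\Phi$ by a positive factor. So $\cL_\Phi$ is the external product of the local systems $\cL_\Phi$ of the three parts.

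Radial stretching gives homeomorphisms $X'\to X_{\bn'}(\zeta)$ and $X'''\to X_{\bn'''}(\zeta)$ which are homotopic to the inclusions. The space $\R_{>0}\times X''$ is a manifold of dimension $h+1$. By the K\"unneth formula, the compactly supported cohomology of the piece vanishes above the degree
$$\bigl(|\bn'|+J(a)\bigr)+(h+1)+\bigl(|\bn'''|+J(b)\bigr)=|\bn|+J(a)+J(b)+1\ .$$
This proves (\ref{subadd}).

Iterating (\ref{subadd}), we find for $n\geq L$
$$J(n)+1\leq\Bigl\lceil\frac{n+1}{L+1}\Bigr\rceil\bigl(J(L)+1\bigr)\leq\frac{2n}L\bigl(J(L)+1\bigr)\ .$$
We have $B+2\log B+1\leq2B=4^{k+1}$, because $B\geq8$. Together with (\ref{few}) this gives
\be\label{Jbound}J(n)\leq2\theta n\qquad\text{for all }\ n\geq2\ .\ee

\vskip .2cm
\noindent{\it Step 4: Betti numbers.} We need a bound which does not depend on $m$. A configuration in $X_\bn(\zeta)$, $|\bn|=n$, occupies some number $p$ of circles centred at $0$. Record the numbers of points on these circles, in the order of increasing radius; there are fewer than $2^n$ possibilities. For a circle carrying $h$ points with arguments $0\leq\phi_1<\dots<\phi_h<2\pi$, record the colours, whether $\phi_1=0$, and the signs of the non-zero numbers
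$$\phi_j-\phi_i-2\pi s/m\ ,\qquad\phi_j-\phi_i-2\pi s/m+2\pi\qquad(s\in S)\ .$$
Counting non-decreasing sequences as for (\ref{count}), we get at most $2\cdot2^h\cdot16^{kh}\leq2^{(4k+2)h}$ possibilities for this circle.

The configurations with given records form a convex, relatively open set in the radii and arguments. It is a cell of dimension $n+p-v$, where $v$ is the number of points on the positive real axis. In a limit, $p$ can only decrease and $v$ can only increase. So the cells of dimension at most $d$ form a closed set, in which each cell of dimension $d$ is open. A cell contributes one to the total Betti number. Hence
\be\label{betti}\sum_i\dim H^i_c(X_\bn(\zeta),\cL_\Phi)\leq2^{(4k+3)n}\ .\ee

\vskip .2cm
\noindent{\it Step 5: the trace formula.} The inner sum in (\ref{primes}) is the alternating sum of the traces of Frobenius on the groups $H^i_c$ of $\cL_\Phi$ over $\bar\F_q$. The sheaf $\cL_\Phi$ is pure of weight zero, so by Deligne's theorem \cite[3.3.1]{De} the eigenvalues on $H^i_c$ have modulus at most $q^{i/2}$. By Step 1 and (\ref{betti}), the inner sum is at most $2^{(4k+3)n}q^{(n+J(n))/2}$ in modulus. The coefficients $n_1/n$ add up to $(n+1)/2\leq2^n$. Therefore
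\be\label{final}\Bigl|\sum_{\deg P=n}\spin_S(P)\Bigr|\leq16^{(k+1)n}\,q^{(n+J(n))/2}\ ,\ee
and (\ref{thm}) follows from (\ref{Jbound}).\hfill$\Box$

\vskip .2cm
\noindent{\tt Note.} For small $m$ the bound (\ref{thm}) is trivial, but the proof still gives something. Let $S=\{1\}$ and $m\geq3$. For odd $|\bn|=n$ the function $\Phi$ is homogeneous of the odd degree $n^2+n_2(n_2-1)$. A full rotation of the plane then acts on $H^*_c(X_\bn(\zeta),\cL_\Phi)$ both as $1$ and as $-1$, so this cohomology vanishes and $J(n)=J(n-1)$. For even $n$, (\ref{subadd}) with $b=0$ gives $J(n)\leq J(n-1)+1$. Thus $J(n)\leq n/2$, and (\ref{final}) bounds the sum by $256^nq^{3n/4}$.

\head{Corollary.} For every $k\geq1$ and $\varepsilon>0$ there is $m_0$ such that the following holds for all odd $q$, all divisors $m\geq m_0$ of $q-1$ and all $n\geq m_0$.

\vskip .1cm
(i) If $\alpha\in\F_q^*$ has order $m$, then $\ |\sum_{\deg P=n}\spin(\alpha,P)|\leq q^{(1/2+\varepsilon)n}$.

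\vskip .1cm
(ii) Let $\alpha_i=\alpha^i$, $1\leq i\leq k$, where $\alpha$ has order $m$. Alternatively, let $m$ be prime and let $\alpha_1,\dots,\alpha_k$ be any elements of order $m$ with $\alpha_i\neq\alpha_j^{\pm1}$ for $i\neq j$. Denote by $\pi(n)$ the number of primes of degree $n$. Then for all signs $\epsilon_1,\dots,\epsilon_k$
$$\Bigl|\,\#\{P:\ \deg P=n,\ \spin(\alpha_i,P)=\epsilon_i\ \text{ for all }i\}-2^{-k}\pi(n)\Bigr|\leq2\,q^{(1/2+\varepsilon)n}\ .$$

\vskip .2cm
By (\ref{recip}), the condition $\alpha_i\neq\alpha_j^{\pm1}$ is necessary.

\pf Since $q>m$, the right hand side of (\ref{thm}) is at most $q^{(1/2+\varepsilon)n}$ once $m$, $n$ and $L$ are large in terms of $k$ and $\varepsilon$. For (i) take $\omega=\alpha$, $S=\{1\}$ and $L=m-1$.

In the first case of (ii) take $\omega=\alpha$, $S=\{1,\dots,k\}$ and $L=\lfloor(m-1)/k\rfloor$. In the second case write $\alpha_i=\xi^{a_i}$ with $\xi$ of order $m$, and take $L=\lceil m^{1/k}\rceil-1$, so that $L^k<m$. Divide $(\R/\Z)^k$ into $L^k$ half-open cubes of side $1/L$. Two of the $m$ points $(ua_1/m,\dots,ua_k/m)$, $u\in\Z/m\Z$, lie in the same cube. So there is $u\neq0$ such that each $ua_i$ is congruent modulo $m$ to a non-zero integer of absolute value less than $m/L$. These absolute values are distinct; let $S$ be their set. Define $\omega$ of order $m$ by $\omega^u=\xi$. Then the $\alpha_i$ are the elements $\omega^{\pm s}$, $s\in S$.

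In both cases the Theorem, applied to the subsets of $S$, and (\ref{recip}) bound the sum over $P$ of each non-empty product of the $\spin(\alpha_i,P)$ by $q^{(1/2+\varepsilon)n}$. Now expand $2^{-k}\prod_i(1+\epsilon_i\spin(\alpha_i,P))$. This expression lies in $[0,1]$, and it is the indicator function of the set in (ii) unless some spin vanishes. If $\spin(\alpha_i,P)=0$, then $P_{\alpha_i}=P$, so $P$ is a polynomial in $t^d$, where $d\geq2$ is the order of $\alpha_i$. There are at most $kq^{n/2}$ such primes, and this is at most $q^{(1/2+\varepsilon)n}$ for large $m_0$.\hfill$\Box$

\end{document}
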